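\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\begin{center}
{\LARGE A short proof of the Galois correspondence for compact group actions on C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We give a short proof of Peligrad's Galois correspondence
for a compact group action on a C*-algebra that commutes with a minimal action.
Minimality produces an algebraically simple module inside the algebra. The
theorems of Jacobson and Stone--Weierstrass, followed by an average over the
group, then give the result. The algebra need not be unital or separable.

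\section{Introduction}

Let $(A,G,\delta)$ be a C*-dynamical system with $G$ compact, and let
$\mathcal{S}$ be a group of automorphisms of $A$ that commute with $\delta$.
For a C*-subalgebra $B$ with $A^{G}\subset B\subset A$, write $G^{B}$ for the
subgroup of $G$ that fixes $B$ pointwise. Peligrad [17, Theorem 14] showed that
$B=A^{G^{B}}$ whenever $\mathcal{S}$ is minimal and $B$ is invariant under $G$
and $\mathcal{S}$. He later added that, for faithful $\delta$, every closed
normal subgroup occurs as $G^{B}$ [18, Theorem 3.3]. The model for these
results is Kishimoto's theorem for von Neumann algebras [10]. Subalgebras that
are not assumed $G$-invariant were described, for irreducible inclusions, by
Izumi, Longo and Popa [8] in the case of factors, and by Mukohara [13] and (for
abelian $G$) Kwa\'{s}niewski and Meyer [11] in the case of C*-algebras. The last
two correspondences require $A^{G}$ to be simple, so they do not contain the
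theorem of [17].

The only proof of that theorem known to us is the original one. It shows that
the action of $G/G^{B}$ on $B$ is saturated, by a computation with matrices over
the bidual. It relies on two results of Avitzour [2], about invariant hereditary
subalgebras and invariant semicontinuous elements, on the description of
saturation by matricial spectral subspaces [15], and on the theorem that a
faithful action commuting with a minimal one has full spectrum [16]. The
supplement in [18] uses a duality theorem from [16] as well.

The proof given here needs none of these results. For unital $A$ the idea is as
follows. Minimality says that $A$ is a simple module for the algebra generated
by $\mathcal{S}$ and the left multiplications. If $b\in B$ has a finite
dimensional orbit span and $f(g)=\varphi(\delta_{g}(b))$ with
$\varphi\in A^{\ast}$, the Jacobson density theorem gives $a_{i}\in A$ and
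$b_{i}\in B$ with $f(g)1=\sum a_{i}\delta_{g}(b_{i})$. Scalar functions of the
latter form make up an algebra, which is dense in $C(G/G^{B})$ by the
Stone--Weierstrass theorem. For each of them and each $x\in A$,
\[
\int_{G}f(g)\delta_{g}^{-1}(x)\,dg=\sum E(xa_{i})b_{i}\in B,
\]
where $E$ is the expectation onto $A^{G}$, and these integrals approximate $x$
when $G^{B}$ fixes $x$. When there is no unit, we show that a dense left ideal
can take the place of the simple module $A$.

Several ingredients have precedents. Sums $\sum a_{i}\delta_{g}(b_{i})$ with
scalar values, and their use together with the trace, come from the Galois
theory of rings [4]. Density of such sums in $C(G,A)$ is Ellwood's freeness
condition [7], which is equivalent to saturation [5]. The use of coefficient
functions in the presence of a commuting ergodic action is in the spirit of the
duality theorems of [1] and [3]. Jacobson's theorem has been applied to Galois
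correspondences in algebra, for instance for vertex algebras in [6]. Our dense
left ideal is modelled on Pedersen's minimal dense ideal [14, 5.6].

\section{Notations and preliminary results}

Throughout, $A$ is a nonzero C*-algebra and $\widetilde{A}=A+\mathbb{C}1$, where
a unit is adjoined if $A$ has none. Left ideals are linear subspaces and are
not assumed to be closed.

\subsection{Minimal actions on C*-algebras}

A subgroup $\mathcal{S}\subset Aut(A)$ is \emph{minimal} if $A$ is the only
nonzero $\mathcal{S}$-invariant hereditary C*-subalgebra of $A$ [12]. We use
this only through the following consequence:
\begin{equation}
\text{every nonzero }\mathcal{S}\text{-invariant left ideal }L\text{ of }A\text{ is dense.}
\label{min}
\end{equation}
Indeed, $\overline{L}\cap\overline{L}^{\ast}$ is an invariant hereditary
C*-subalgebra. It contains $x^{\ast}x$ for every $x\in L$, so it equals $A$.

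We recall the Jacobson density theorem [9, Section 4.3].

\begin{proposition}
\label{jac}
Let $I$ be a simple module over a unital complex algebra $R$, and suppose that
every module endomorphism of $I$ is a scalar. Then every linear map from a
finite dimensional subspace of $I$ into $I$ is given by the action of an element
of $R$.
\end{proposition}

\begin{lemma}
\label{dens}
Let $\mathcal{S}$ act minimally on $A$, and let $C\subset A$ be a nonzero
$\mathcal{S}$-invariant C*-subalgebra. Let $R$ be the unital algebra of
operators on $A$ of the form
\[
Tx=\sum_{i=1}^{n}a_{i}s_{i}(x)c_{i},\qquad
a_{i}\in\widetilde{A},\quad s_{i}\in\mathcal{S},\quad c_{i}\in C+\mathbb{C}1 .
\]
There is a dense subspace $I\subset A$ with the following property. If $a\in I$
and $\varphi$ is a linear functional on a finite dimensional subspace
$V\subset A$, then some $T\in R$ satisfies $Tx=\varphi(x)a$ for all $x\in V$.
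\end{lemma}

\begin{proof}
Consider the $\mathcal{S}$-invariant set
\[
K=\{k\in C\mid uk=k\text{ for some }u\in A\}.
\]
Take $h\in C$ positive of norm one, and put $e=p(h)$, where $p$ is continuous,
equal to $0$ on $[0,\frac13]$ and equal to $1$ on $[\frac23,1]$. Then $e\in K$,
with $u=\min(3h,1)$. The closed subspace $Y=\{y\in A\mid ye=y\}$ is nonzero,
since it contains $(h-\frac23)_{+}$.

i) \emph{A simple module.} Let $L\subset A$ be a nonzero $R$-submodule, and let
$k=uk\in K$. By (\ref{min}) there is $l\in L$ with $\|u-l\|<1$. Then $1-u+l$ is
invertible in $\widetilde{A}$ and $(1-u+l)k=lk\in L$, so $k\in L$. Hence the
intersection $I$ of all nonzero $R$-submodules of $A$ contains $K$. It is
therefore a simple $R$-module, and it is dense in $A$ by (\ref{min}).

ii) \emph{Its endomorphisms are scalars.} Let $\theta\in End_{R}(I)$. We have
$Y\subset Ae\subset I$, and for $y\in Y$,
\[
\theta(y)=\theta(ye)=\theta(y)e,\qquad\theta(y)=\theta(ye)=y\theta(e).
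\]
The first identity shows that $\theta(Y)\subset Y$, and the second that
$\theta|_{Y}$ is bounded. Thus restriction is a unital homomorphism from
$End_{R}(I)$ to the bounded operators on the Banach space $Y$. Choose $\lambda$
in the spectrum of $\theta|_{Y}$. Then $\theta-\lambda$ is not invertible in
$End_{R}(I)$, so it is zero because $I$ is simple.

iii) \emph{Conclusion.} The set $\{x\in A\mid xK=0\}$ is a closed
$\mathcal{S}$-invariant left ideal that does not contain $Y$, so it is zero by
(\ref{min}). The functionals $x\mapsto\psi(xk)$, with $\psi\in A^{\ast}$ and
$k\in K$, therefore separate the points of $V$ and span its dual. By linearity
we may assume that $\varphi(x)=\psi(xk)$. Since $Vk\subset I$, Proposition
\ref{jac} gives $T_{0}\in R$ with $T_{0}z=\psi(z)a$ for $z\in Vk$. Put
$Tx=T_{0}(xk)$.
\end{proof}

\subsection{Compact group actions on C*-algebras}

Let $(A,G,\delta)$ be a C*-dynamical system with $G$ compact, and let $dg$ be
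the normalized Haar measure. We write $Aut_{\delta}(A)$ for the group of
automorphisms of $A$ that commute with every $\delta_{g}$, and $A^{H}$ for the
fixed point algebra of a subgroup $H\subset G$. The map
\[
E(a)=\int_{G}\delta_{g}(a)\,dg=\int_{G}\delta_{g}^{-1}(a)\,dg
\]
takes values in $A^{G}$ and is nonzero on nonzero positive elements. In
particular $A^{G}\neq0$.

An element of $A$ is \emph{$G$-finite} if its orbit spans a finite dimensional
space. The next fact is classical.

\begin{lemma}
\label{pw}
If $B\subset A$ is a closed $G$-invariant subspace, then the $G$-finite elements
of $B$ are dense in $B$.
\end{lemma}

\begin{proof}
Each $b\in B$ is a limit of elements $\int_{G}f(g)\delta_{g}(b)\,dg\in B$ with
$f\in C(G)$. Such an element is $G$-finite if the left translates of $f$ span a
finite dimensional space. By the Peter--Weyl theorem, these $f$ are uniformly
dense in $C(G)$.
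\end{proof}

\section{Galois correspondence}

For a C*-subalgebra $B\subset A$, let
$G^{B}=\{g\in G\mid\delta_{g}(b)=b\text{ for all }b\in B\}$. This is a closed
subgroup, and we regard $C(G/G^{B})$ as the algebra of continuous functions on
$G$ that are constant on each coset $gG^{B}$. Let $D_{B}\subset C(G,A)$ be the
uniformly closed linear span of the functions
\[
g\mapsto a\delta_{g}(b),\qquad a\in A,\quad b\in B.
\]
For $f\in C(G)$ and $x\in A$, we denote the function $g\mapsto f(g)x$ by
$f\otimes x$.

\begin{lemma}
\label{free}
Suppose that a subgroup $\mathcal{S}\subset Aut_{\delta}(A)$ acts minimally on
$A$, and that $B\supset A^{G}$ is a C*-subalgebra invariant under $G$ and
$\mathcal{S}$. Then $f\otimes x\in D_{B}$ for all $f\in C(G/G^{B})$ and
$x\in A$.
\end{lemma}

\begin{proof}
Let $W$ be the closed subspace of all $f\in C(G/G^{B})$ such that
$f\otimes x\in D_{B}$ for every $x\in A$. The space $D_{B}$ is stable under right
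multiplication by the functions $g\mapsto\delta_{g}(b)$, $b\in B$. So, for
$f\in W$, the identity $f(g)a\delta_{g}(b)=(f\otimes a)(g)\delta_{g}(b)$ shows
that $fD_{B}\subset D_{B}$. Hence $W$ is an algebra.

We claim that $W$ contains every function
\begin{equation}
f(g)=\varphi(\delta_{g}(b)),\qquad\varphi\in A^{\ast},\quad b\in B.
\label{coef}
\end{equation}
By Lemma \ref{pw} we may assume that the span $V$ of the orbit of $b$ is finite
dimensional. Apply Lemma \ref{dens} with $C=A^{G}$. For each $a\in I$ it
provides $a_{i}$, $s_{i}$, $c_{i}$ such that, for all $g\in G$,
\[
f(g)a=\sum_{i}a_{i}s_{i}(\delta_{g}(b))c_{i}
=\sum_{i}a_{i}\delta_{g}\bigl(s_{i}(b)c_{i}\bigr).
\]
Here $s_{i}(b)c_{i}\in B$. Multiplying on the left by $x\in A$, we obtain
$f\otimes xa\in D_{B}$. The products $xa$ are dense in $A$, so $f\in W$.

The family (\ref{coef}) is closed under complex conjugation because $B$ is
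selfadjoint. It contains the constants because $0\neq A^{G}\subset B$. It
separates the points of $G/G^{B}$, because $\delta_{g}$ and $\delta_{g'}$ agree
on $B$ only if $g^{-1}g'\in G^{B}$. The Stone--Weierstrass theorem gives
$W=C(G/G^{B})$.
\end{proof}

We come to the main result, which is [17, Theorem 14].

\begin{theorem}
\label{main}
Let $(A,G,\delta)$ be a C*-dynamical system with $G$ compact, and suppose that a
subgroup $\mathcal{S}\subset Aut_{\delta}(A)$ acts minimally on $A$. Every
C*-subalgebra $B$ that contains $A^{G}$ and is invariant under $G$ and
$\mathcal{S}$ satisfies $B=A^{G^{B}}$. Conversely, for every closed normal
subgroup $G_{0}\subset G$, the C*-subalgebra $A^{G_{0}}$ contains $A^{G}$ and is
invariant under $G$ and $\mathcal{S}$.
\end{theorem}

\begin{proof}
The linear contraction
\[
\Psi:C(G,A)\rightarrow A,\qquad\Psi(F)=\int_{G}\delta_{g}^{-1}(F(g))\,dg,
\]
sends the function $g\mapsto a\delta_{g}(b)$ to $E(a)b$. Since $A^{G}\subset B$,
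it follows that $\Psi(D_{B})\subset B$.

Let $x\in A^{G^{B}}$ and $\varepsilon>0$. The function
$g\mapsto\max\{0,\varepsilon-\|\delta_{g}(x)-x\|\}$ belongs to $C(G/G^{B})$ and
is positive at the identity. Let $f$ be its multiple with integral one. By Lemma
\ref{free}, $\Psi(f\otimes x)\in B$, and
\[
\|\Psi(f\otimes x)-x\|\leq\int_{G}f(g)\|x-\delta_{g}(x)\|\,dg\leq\varepsilon .
\]
Thus $x\in B$. The inclusion $B\subset A^{G^{B}}$ holds by definition.

For the converse, $A^{G}\subset A^{G_{0}}$ is clear. Moreover
$s(A^{G_{0}})=A^{G_{0}}$ for $s\in Aut_{\delta}(A)$, and
$\delta_{g}(A^{G_{0}})=A^{gG_{0}g^{-1}}=A^{G_{0}}$ for $g\in G$.
\end{proof}

Lemma \ref{free} also yields the other half of the correspondence,
[18, Theorem 3.3].

\begin{corollary}
\label{bij}
In the situation of Theorem \ref{main}, suppose that $\delta$ is faithful. Then
$G_{0}\mapsto A^{G_{0}}$ is a bijection from the closed normal subgroups of $G$
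onto the $G$- and $\mathcal{S}$-invariant C*-subalgebras containing $A^{G}$. Its
inverse is $B\mapsto G^{B}$.
\end{corollary}

\begin{proof}
For $G$-invariant $B$, the group $G^{B}$ is the kernel of the action on $B$, so
it is normal. It remains to show that every $t\in G$ that fixes $A^{G_{0}}$
pointwise lies in $G_{0}$. Let $dh$ be the normalized Haar measure of $G_{0}$.
For $b\in A$, the element $\int_{G_{0}}\delta_{h}(b)\,dh$ is fixed by
$\delta_{t}$. Therefore
\[
\int_{G_{0}}F(th)\,dh=\int_{G_{0}}F(h)\,dh
\]
holds for $F(g)=a\delta_{g}(b)$, and hence for all $F\in D_{A}$. Since $G^{A}$
is trivial, Lemma \ref{free} with $B=A$ allows $F=f\otimes x$ for any
$f\in C(G)$ and $x\neq0$. If $t\notin G_{0}$, a function $f$ equal to $1$ on
$G_{0}$ and to $0$ on $tG_{0}$ gives a contradiction.
\end{proof}

\begin{remark}
In the proof that $B=A^{G^{B}}$, the $G$-invariance of $B$ served only to make
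its $G$-finite elements dense. For finite $G$ every element is $G$-finite. Also,
normality played no part in recovering $G_{0}$ from $A^{G_{0}}$. So, for a
faithful action of a finite group commuting with a minimal group $\mathcal{S}$,
the same proof matches all subgroups of $G$ with all $\mathcal{S}$-invariant
C*-subalgebras containing $A^{G}$.
\end{remark}

\bigskip

{\Large References}

\bigskip

1. H. Araki, R. Haag, D. Kastler and M. Takesaki, Extension of KMS states and
chemical potential, Comm. Math. Phys. 53 (1977), 97--134.

2. D. Avitzour, Noncommutative topological dynamics I, Trans. Amer. Math. Soc.
282 (1984), 109--119.

3. O. Bratteli, G. A. Elliott and D. W. Robinson, Strong topological
transitivity and C*-dynamical systems, J. Math. Soc. Japan 37 (1985), 115--133.

4. S. U. Chase, D. K. Harrison and A. Rosenberg, Galois theory and Galois
cohomology of commutative rings, Mem. Amer. Math. Soc. 52 (1965).

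5. K. De Commer and M. Yamashita, A construction of finite index C*-algebra
inclusions from free actions of compact quantum groups, arXiv:1201.4022.

6. C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois
correspondence, arXiv:2302.09474.

7. D. A. Ellwood, A new characterisation of principal actions, J. Funct. Anal.
173 (2000), 49--60.

8. M. Izumi, R. Longo and S. Popa, A Galois correspondence for compact groups of
automorphisms of von Neumann algebras with a generalization to Kac algebras,
J. Funct. Anal. 155 (1998), 25--63.

9. N. Jacobson, Basic Algebra II, second edition, W. H. Freeman, New York, 1989.

10. A. Kishimoto, Remarks on compact automorphism groups of a certain von
Neumann algebra, Publ. RIMS, Kyoto Univ. 13 (1977), 573--581.

11. B. K. Kwa\'{s}niewski and R. Meyer, C*-irreducible regular inclusions,
Galois correspondence and aperiodicity, arXiv:2609.27518.

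12. R. Longo and C. Peligrad, Noncommutative topological dynamics and compact
actions on C*-algebras, J. Funct. Anal. 58 (1984), 157--174.

13. M. Mukohara, Inclusions of simple C*-algebras arising from compact group
actions, arXiv:2401.13989.

14. G. K. Pedersen, C*-algebras and their automorphism groups, Academic Press,
London, 1979.

15. C. Peligrad, Locally compact group actions on C*-algebras and compact
subgroups, J. Funct. Anal. 76 (1988), 126--139.

16. C. Peligrad, Compact actions commuting with ergodic actions and applications
to crossed products, Trans. Amer. Math. Soc. 331 (1992), 825--836.

17. C. Peligrad, A Galois correspondence for compact group actions on
C*-algebras, arXiv:1102.0317.

18. C. Peligrad, Duality for compact group actions on operator algebras and
applications: irreducible inclusions and Galois correspondence,
arXiv:2002.11012.

\end{document}
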